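\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\begin{document}

\title{Rigidity and a differentiable sphere theorem\\ for Ricci pinched submanifolds in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider compact submanifolds of round spheres under the optimal lower bound for the Ricci curvature, in terms of the mean curvature, that governs the homology up to a given degree $k$. Those with nontrivial $k$-th integral homology are classified, for every $k$ and in every codimension. We also prove the differentiable sphere theorem conjectured by Xu and Gu.
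\end{abstract}

This paper deals with isometric immersions $f\colon M^n\to\Sf^{n+m}$, $n\geq4$, of compact connected manifolds into the unit sphere whose (not normalized) Ricci curvature is bounded from below by a function of the length $H$ of the normalized mean curvature vector. Through the work of Lawson and Simons \cite{LS} on stable currents, such bounds force homology groups to vanish. For an integer $2\leq k\leq n/2$ two bounds have been studied, namely,
$$
b(n,k,H)=\frac{n(k-1)}{k}+\frac{n(k-1)H}{2k^2}\big(nH+\sqrt{n^2H^2+4k(n-k)}\big)
$$
and
$$
a(n,k,H)=\frac{n^2(1+H^2)}{D_k}\quad\text{where}\quad D_k=\frac{k^2}{k-1}+\frac{(n-k)^2}{n-k-1}.
$$

Vlachos \cite{V} proved that $\Ric_M>b$ implies $H_i(M^n;\Z)=0$ for $1\leq i\leq k$. Dajczer and Vlachos \cite{DV1} allowed equality. Their main theorem says that only $H_k(M^n;\Z)$ may then survive, and that if it does there is a Dupin principal normal at each point, provided that $H$ has no zeros when $k=2$. Which submanifolds actually occur was decided only for $n=2k$. For $n=2k+1$ their list of candidates contains twisted sphere bundles and manifolds with torsion. For hypersurfaces, Dajczer, Jimenez and Vlachos \cite{DJV} settled the case of a nonzero $k$-th Betti number by the Bochner technique, but the case of a finite group remained open.

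For the bound $a$ the equality case is known, by Dajczer and Vlachos \cite{DV2} if $n=2k$ and by Ge, Tao and Zhou \cite{GTZ} in general; see also \cite{XG,XLG}. If $k=[n/2]$ they obtain, apart from explicit exceptions, a manifold homeomorphic to the sphere. Whether it is diffeomorphic to the sphere is the part of a conjecture of Xu and Gu \cite{XG} that was left open in those papers.
\vspace{1ex}

Our first result determines all submanifolds in the equality case under the smaller of the two bounds. We denote by $\Sf^p(r)$ the sphere of radius $r$. The \emph{standard embedding} of a Hermitian symmetric space of compact type, irreducible or not, is its embedding as an adjoint orbit in the Lie algebra of its isometry group.

\begin{theorem}\label{thm1}
Let $f\colon M^n\to\Sf^{n+m}$, $n\geq4$, be an isometric immersion of a compact manifold, and let $2\leq k\leq n/2$ be an integer such that
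\be
\Ric_M\geq\beta(n,k,H)=\min\{a(n,k,H),b(n,k,H)\}\tag{$*$}
\ee
everywhere. Then $M^n$ is simply connected and, up to congruence, one of the following holds:
\vspace{1ex}

\noindent $(i)$ $H_i(M^n;\Z)=H_{n-i}(M^n;\Z)=0$ for $1\leq i\leq k$.
\vspace{1ex}

\noindent $(ii)$ $M^n=\Sf^k(r)\times N^{n-k}$ with $(k-1)/(n-2)\leq r^2\leq k/n$ and $f=\mathrm{id}\times g$, where $g\colon N^{n-k}\to\Sf^{n+m-k-1}(\sqrt{1-r^2})$ is minimal and $\Ric_N\geq(k-1)/r^2$.
\vspace{1ex}

\noindent $(iii)$ $M^n=\Sf^k(r)\times\Sf^{n-k}(s)$ is Einstein, $r^2+s^2<1$, and $f$ is the product embedding into an umbilical $\Sf^{n+1}(\sqrt{r^2+s^2})$.
\vspace{1ex}

\noindent $(iv)$ $k=2$ and $M^n=P^d\times N^{n-d}$, $4\leq d\leq n$, where $P^d$ is a Hermitian symmetric space with $\Ric_P=n/2$ and $\Ric_N\geq n/2$. Moreover, $f$ is the product of the standard embedding of $P^d$ into a sphere of radius $\sqrt{d/n}$ with a minimal immersion of $N^{n-d}$ into a sphere of radius $\sqrt{1-d/n}$. The second factor is absent if $d=n$.
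\vspace{1ex}

\noindent $(v)$ $n=4$ and $f$ is the standard embedding of $\CP^2$ into an umbilical $\Sf^7(r)$ with $r<1$.
\vspace{1ex}

Conversely, any compact submanifold as in $(ii)$ to $(v)$ has $H_k(M^n;\Z)\neq0$, and its least Ricci curvature equals $\beta(n,k,H)$ at every point.
\end{theorem}

In particular, $(i)$ holds if $(*)$ is strict at one point. The products of two spheres in $(ii)$ and $(iii)$ realize every $H\geq0$, so the bound is optimal for all values of $n$, $k$ and $H$. For large $k$, and for hypersurfaces, the factor $N$ has to be a round sphere. We write $\T^n_k(r)=\Sf^k(r)\times\Sf^{n-k}(\sqrt{1-r^2})\subset\Sf^{n+1}$.

\begin{theorem}\label{thm2}
In the situation of Theorem \ref{thm1} assume that $n<3k$ or $m=1$. If $(i)$ fails, then the submanifold is a torus $\T^n_k(r)$ with $(k-1)/(n-2)\leq r^2\leq k/n$, an Einstein torus as in $(iii)$, or the standard $\CP^2$ in an umbilical $\Sf^7(r)$, $r\leq1$. If $k=[n/2]$, then with these exceptions $M^n$ is homeomorphic to $\Sf^n$.
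\end{theorem}

Thus the twisted bundles and the torsion allowed by Theorem 3 in \cite{DV1} and by Theorem 1 in \cite{DJV} do not occur. The next result gives the differentiable conclusion.

\begin{theorem}\label{thm3}
Let $f\colon M^n\to\Sf^{n+m}$, $n\geq4$, be an isometric immersion of a compact manifold. Assume that $\Ric_M\geq a(n,k,H)$ for $k=[n/2]$, that is,
$$
\Ric_M\geq
\begin{cases}
(n-2)(1+H^2)&\text{if $n$ is even,}\\[1mm]
\big(n-2-\frac{4}{n^3-2n^2-n-2}\big)(1+H^2)&\text{if $n$ is odd.}
\end{cases}
$$
Then one of the following holds:
\vspace{1ex}

\noindent $(i)$ $M^n$ is diffeomorphic to $\Sf^n$.
\vspace{1ex}

\noindent $(ii)$ The submanifold is an Einstein torus $\Sf^k(r)\times\Sf^{n-k}(s)$ in an umbilical $\Sf^{n+1}(\sqrt{r^2+s^2})$, $r^2+s^2\leq1$.
\vspace{1ex}

\noindent $(iii)$ The submanifold is the standard $\CP^2$ in an umbilical $\Sf^7(r)$, $r\leq1$.
\end{theorem}

For $n\geq7$, Xu and Gu \cite{XG} needed a larger constant to obtain a diffeomorphism. Theorem \ref{thm3} has the same proof in Euclidean space; see Remark \ref{rem}. Its hypothesis coincides with $(*)$ for $k=[n/2]$, except when $n$ is odd and at points where $H<2/(n\sqrt{(n-1)(n-3)})$. If $n\geq7$ is odd and only $(*)$ is assumed at such points, we do not know whether the homeomorphism in Theorem \ref{thm2} can be replaced by a diffeomorphism.
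\vspace{1ex}

Theorem \ref{thm1} rests on a rigidity version of the Lawson--Simons theorem that also detects torsion classes. The operator used in its proof is that of the stochastic flow of Elworthy and Rosenberg \cite{ER}, and the use of Bony's principle to obtain invariance under parallel transport follows Brendle and Schoen \cite{BS}.

Theorem \ref{thm3} is proved with a new curvature cone preserved by the Ricci flow. Bounding the Weyl tensor by the scalar curvature along the flow goes back to Huisken \cite{Hu}. Cones of that kind with a product of two spheres on the boundary were proposed for high dimensions by B\"ohm and Wilking, in work that to our knowledge is unpublished. We replace the Euclidean norm of the Weyl tensor by a gauge adapted to the Gauss equation. This avoids the need for the sharp cubic inequality for Weyl tensors and works for all $n\geq7$.

\section{The pinching condition}

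From now on we regard $f$ as an immersion into $\R^{n+m+1}$. Its second fundamental form is denoted by $\a$, its shape operators by $A_\xi$, and $h=\tr\a$. Then $A_{-f}=I$, $|h|^2=n^2(1+H^2)$ and
\be\label{ric}
\Ric=A_h-\textstyle\sum_sA_{\xi_s}^2
\ee
for an orthonormal normal basis $\{\xi_s\}$. Given a $p$-plane $V\subset T_xM$, take an orthonormal basis $\{e_i\}$ of $T_xM$ whose first $p$ vectors span $V$. Write $\a_{ij}=\a(e_i,e_j)$ and
$$
u=\sum_{i\leq p}\a_{ii},\quad v=h-u,\quad\nu=\sum_{i\leq p<j}|\a_{ij}|^2,\quad\tau=\sum_{i,j\leq p}|\a_{ij}|^2-\frac{|u|^2}{p}\geq0.
$$
We call $V$ \emph{umbilical} if $\tau=0$. The condition of Lawson and Simons is that
$$
\Theta(V)=2\nu-\<u,v\>
$$
be nonpositive. Note that $\Theta(V^\perp)=\Theta(V)$. By \eqref{ric}, the trace of $\Ric$ on $V$ is
\be\label{ricV}
\Ric(V)=\<u,h\>-|u|^2/p-\tau-\nu,
\ee
and therefore
\be\label{theta}
\Theta(V)=(p-1)\<u,h\>-p\Ric(V)-(p-2)\nu-p\tau.
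\ee

Set $l=n-k$ and let $\lambda$ be the positive root of $k\lambda^2-nH\lambda-l=0$, which increases with $H$. Then
\be\label{b}
b=(k-1)(1+\lambda^2)=\frac{n(k-1)}{k}(1+H\lambda)=n-1+nH\lambda-\lambda^2
\ee
and
\be\label{h}
n^2(1+H^2)=k^2(1+\lambda^2)+l^2(1+\lambda^{-2}).
\ee
Hence $a$ is a weighted mean of $b$ and $(l-1)(1+\lambda^{-2})$. It follows that $b\leq a$ exactly when $(k-1)\lambda^2\leq l-1$, that is, when
$$
H\leq H_E=\frac{l-k}{n\sqrt{(k-1)(l-1)}}.
$$

The next result is essentially contained in \cite{DV1,V} for the bound $b$ and in \cite{DV2,GTZ,XLG} for the bound $a$. We include a short proof.

\begin{proposition}\label{point}
If $(*)$ holds at $x\in M^n$, then at that point:
\vspace{1ex}

\noindent $(i)$ $\Theta<0$ on $p$-planes for $1\leq p<k$, and $\Theta\leq0$ on $k$-planes.
\vspace{1ex}

\noindent $(ii)$ A $k$-plane $V$ with $\Theta(V)=0$ is umbilical and contained in $\ker(\Ric-\beta I)$. If $H>H_E$ the same is true of $V^\perp$. Moreover $\nu=0$, unless $k=2$ and either $H=0$ or $n=4$.
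\end{proposition}

\begin{proof}
\emph{Case $H\leq H_E$.} Here $\beta=b$ and $\lambda(\lambda-nH)=l-(k-1)\lambda^2>0$. For a unit vector $X$, let $t$ be the length of the component of $\a(X,X)$ tangent to the sphere. By \eqref{ric},
\be\label{X}
b\leq\Ric(X,X)\leq n-1+nHt-t^2.
\ee
Then \eqref{b} gives $(t-\lambda)(t+\lambda-nH)\leq0$. Thus $t\leq\lambda$ and
\be\label{Ah}
\<A_hX,X\>\leq n(1+Ht)\leq kb/(k-1).
\ee
If $H>0$ and $\<A_hX,X\>=kb/(k-1)$, then $t=\lambda$. In that case equality holds in \eqref{X}, and so $\a(X,Y)=0$ for all $Y\perp X$.

For $p\geq2$, \eqref{theta} and \eqref{Ah} yield $\Theta(V)\leq p(p-k)b/(k-1)$, and the equality case gives $(ii)$. For $p=1$ we have $\Theta(V)=\<u,h\>-|u|^2-2\Ric(V)\leq-|u|^2<0$.
\vspace{1ex}

\noindent\emph{Case $H>H_E$.} Here $\beta=a=|h|^2/D_k$. Let $2\leq p\leq k$. From \eqref{ricV},
$$
|u|^2=\frac{p}{p-1}\big(\Ric(V)+\tau+\nu-\<u,v\>\big),
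$$
and $V^\perp$ gives a similar formula for $|v|^2$. We insert both in $|h|^2=|u|^2+|v|^2+2\<u,v\>$ and use $\<u,v\>=2\nu-\Theta(V)$. This gives
$$
D_ka\geq D_pa+(4-c)\nu+(c-2)\Theta(V),\quad c=\frac{p}{p-1}+\frac{n-p}{n-p-1},
$$
with equality only if $V$ and $V^\perp$ are umbilical and $\Ric=aI$. Now $2<c\leq4$, with $c=4$ only for $n=4$, and $D_p=n+2+\frac{1}{p-1}+\frac{1}{n-p-1}$ is strictly decreasing for $p\leq n/2$. The claims for $p\geq2$ follow.

Finally, suppose that $p=1$ and $\Theta(V)\geq0$. Then $\Ric(V)=\<u,v\>-\nu$, and hence $\<u,v\>\geq2\Ric(V)\geq2a$. Also $|v|^2\geq\frac{n-1}{n-2}((n-1)a-\Ric(V))$. Therefore $|h|^2\geq|u|^2+(n+3)a$. Since $|h|^2\leq D_2a=(n+3+\frac{1}{n-3})a$, we obtain $|u|^2\leq a/(n-3)$. Then $|v|^2\geq4(n-3)a$ by Cauchy--Schwarz. Thus $|h|^2>4(n-2)a\geq D_2a$, a contradiction.
\end{proof}

The following result does not involve the Ricci curvature.

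\begin{proposition}\label{strong}
Let $M^n$ be compact and $1\leq p\leq n-1$. Assume that $\Theta\leq0$ on the Grassmann bundle $G$ of tangent $p$-planes and that $H_p(M^n;\Z)\neq0$. Then $\Theta$ vanishes on a nonempty closed subset $Z\subset G$ that is invariant under parallel transport and such that $e^{A_\xi}V\in Z$ whenever $V\in Z$ and $\xi$ is a normal vector at the same point.
\end{proposition}

\begin{proof}
For $y\in\R^{n+m+1}$ let $X_y$ be the tangent part of $y$, so that $\nabla X_y=A_{y^\perp}$. The flow of $X_y$ acts on $G$, with generator $\tilde X_y$. Let $y$ run through an orthonormal basis, and write $\varphi^i_t$ for the flows, $\tilde X_i$ for the generators and $J^i_t(V)$ for the Jacobian of $\varphi^i_t$ on $V$. For $\psi\in C^\infty(G)$ set
$$
\mathcal L\psi=\sum_i\frac{d^2}{dt^2}\Big|_{t=0}J^i_t\cdot(\psi\circ\varphi^i_t)
=\sum_i\big(\tilde X_i^2\psi+2\dot J^i_0\,\tilde X_i\psi\big)+\Theta\psi.
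$$
Here we used the trace formula $\sum_i\ddot J^i_0=\Theta$ of \cite{LS}. Let $G_0=\Theta^{-1}(0)$.

We claim that no $\psi_0\in C^\infty(G)$ has $\mathcal L\psi_0<0$ on all of $G_0$; in particular $G_0\neq\emptyset$. Otherwise, for small $\varepsilon>0$ the function $\psi=1+\varepsilon\psi_0$ is positive and $\mathcal L\psi=\Theta+\varepsilon\mathcal L\psi_0<0$ on $G$. By Taylor's formula there are $t>0$ and $c<1$ such that the average of the functions $J^i_{\pm t}\cdot(\psi\circ\varphi^i_{\pm t})$ is at most $c\psi$. Given a smooth singular $p$-cycle, one of the maps $\varphi^i_{\pm t}$ therefore multiplies its $\psi$-weighted volume, counted with multiplicities, by at most $c$. By iteration, every homology class contains cycles of arbitrarily small mass. These are boundaries by the isoperimetric inequality of Federer and Fleming \cite{FF}, which contradicts $H_p(M^n;\Z)\neq0$.

By the claim and the Hahn--Banach theorem, there is a probability measure $\mu$ on $G_0$ with $\int\mathcal L\psi\,d\mu=0$ for all $\psi\in C^\infty(G)$. Let $Z$ be its support.

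Let $g\in C^\infty(G)$ attain its maximum over $Z$ at $V$. We show that $\tilde X_ig(V)=0$ for all $i$. Without changing $dg(V)$ we may assume that $g(V)=0$ and $g<0$ on $Z\setminus\{V\}$. Take $\psi=\chi(g+\varepsilon)$, where $\chi(t)=e^{-1/t}$ for $t>0$ and $\chi(t)=0$ otherwise. Along $Z$ we have
$$
\mathcal L\psi=\chi''(g+\varepsilon)\sum_i(\tilde X_ig)^2+\chi'(g+\varepsilon)\mathcal Lg,
$$
and $\chi''/\chi'\to\infty$ as $t\to0^+$. If some $\tilde X_ig(V)\neq0$, then for small $\varepsilon$ this is positive on $Z\cap\{g>-\varepsilon\}$ and zero on the rest of $Z$. That contradicts $\int\mathcal L\psi\,d\mu=0$.

Hence $\tilde X_yg(V)=0$ for all $y$. If $y$ is tangent at the base point of $V$, then $\tilde X_y(V)$ is the horizontal lift of $y$. If $y$ is normal there, it is the initial velocity of $e^{tA_y}V$. Bony's theorem \cite[Th\'eor\`eme 2.1]{Bo} states that a closed set $Z$ is invariant under the flow of a smooth vector field $Y$ if $Yg(V)=0$ whenever a smooth function $g$ attains its maximum over $Z$ at $V$. We apply it to the horizontal lifts of vector fields of $M^n$ and to the vertical fields defined by normal sections.
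\end{proof}

\section{Proof of Theorem \ref{thm1}}

Since $\Theta<0$ on lines, any closed geodesic is shortened by one of the maps $\varphi^i_{\pm t}$. Thus $M^n$ is simply connected, as in \cite{LS}. Propositions \ref{point} and \ref{strong} give $H_i(M^n;\Z)=H_{n-i}(M^n;\Z)=0$ for $1\leq i<k$.

Assume that $(i)$ fails. Then there is a set $Z$ of $k$-planes as in Proposition \ref{strong}. If it is $H_{n-k}(M^n;\Z)$ that does not vanish, we pass to orthogonal complements, using $(e^AV)^\perp=e^{-A}V^\perp$.

Fix $x\in M^n$ and $V_0\in Z$ at $x$. Let $\mathcal A$ be the set of endomorphisms $\mathsf P^{-1}B\mathsf P$ of $T_xM$, where $\mathsf P$ is a parallel transport from $x$ to some point $y$, and $B$ is a shape operator or a curvature endomorphism $R(X,Y)$ at $y$. The group $\Gamma$ generated by the $e^{tB}$ with $B\in\mathcal A$ and $t\in\R$ is path connected. By the Ambrose--Singer theorem it contains the holonomy group, and it preserves the fiber of $Z$ at $x$. Hence $O_y=\mathsf P(\Gamma V_0)$ does not depend on $\mathsf P$. It is a connected subset of $Z$ invariant under the $e^{A_\xi}$.

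The planes of $O_y$ span a subspace $\mathcal T_y$. The distribution $\mathcal T$ is parallel and invariant under all shape operators. By the de Rham theorem and Moore's lemma \cite{Mo},
$$
M^n=M_1^d\times M_2^{n-d},\quad TM_1=\mathcal T,\quad f=f_1\times f_2
$$
with respect to an orthogonal splitting of $\R^{n+m+1}$, where $M_2$ may be a point. Both $|f_1|$ and $|f_2|$ are constant.

\begin{lemma}\label{kahler}
If $k=2$, then $M_1$ is a K\"ahler manifold and $\a(JX,JY)=\a(X,Y)$ for all $X,Y\in\mathcal T$.
\end{lemma}

\begin{proof}
By Proposition \ref{point} and \eqref{theta}, the trace of $A_h$ on any $V\in O_y$ is $4\beta$. Its derivative along $e^{tA_h}V$ is $2\sum_{i\leq2<j}\<A_he_i,e_j\>^2$, so $V$ is invariant under $A_h$. Since $V$ is umbilical, $A_h=2\beta I$ on $V$. With \eqref{ric} we obtain
\be\label{trace}
A_h=2\textstyle\sum_sA_{\xi_s}^2\quad\text{on }\mathcal T.
\ee

We extend all tensors complex multilinearly. Let $z$ be a null vector whose real and imaginary parts span $V\in O_y$, and let $z_t=e^{tA_\xi}z$. Since $e^{tA_\xi}V$ is umbilical, $\<z_t,z_t\>$ satisfies a linear homogeneous differential equation, and so $z_t$ is null. Let $z_0=e_1+ie_2$ for an orthonormal basis of $V_0$. It follows that the vectors
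\be\label{word}
\mathsf P\,e^{t_1B_1}\cdots e^{t_rB_r}z_0,\quad B_j\in\mathcal A,
\ee
are null for real $t_j$, and by analyticity also for complex $t_j$. Let $\mathcal N_y$ be the set of all vectors \eqref{word} at $y$ with complex $t_j$, and let $U_y$ be its span. Then $U$ is parallel and $U+\bar U=\mathcal T\otimes\C$.

Let $z\in\mathcal N_y$. Differentiating $\<e^{tA_\xi}z,e^{tA_\xi}z\>=0$ gives $\a(z,z)=0$. If $B$ is a shape operator or a curvature endomorphism at $y$, then differentiating $\a(e^{tB}z,e^{tB}z)=0$ gives
\be\label{der}
\a(Bz,z)=0\quad\text{and}\quad\a(Bz,Bz)+\a(B^2z,z)=0.
\ee
Set $\eta=\a(z,\bar z)$. We claim that the real symmetric operator
$$
CX=A_\eta X-A_{\a(X,\bar z)}z-A_{\a(X,z)}\bar z
$$
vanishes. Its trace is zero by \eqref{trace}, so it suffices to show that $C\geq0$.

Let $L$ be the complex span of the vectors $A_\xi z$. For $X\in L$, the first equation in \eqref{der} yields $\a(X,z)=0$ and $R(X,z)=0$. By the Gauss equation $CX=R(X,z)\bar z=0$. Thus $C$ vanishes on $L+\bar L$. Let $Y$ be a real unit eigenvector of $C$ with eigenvalue $c\neq0$. Then $Y$ is orthogonal to $L+\bar L$, hence $\a(Y,z)=0$ and $A_\eta Y=cY$. Put $X_1=\operatorname{Re}z$, $\zeta=\a(Y,Y)$ and $B=R(Y,X_1)$. Since $\a(X_1,z)=\eta/2$, the Gauss equation gives $Bz=cY/2$ and $BY=-A_\zeta X_1$. The real part of the second equation in \eqref{der}, paired with $\zeta$, becomes
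$$
c|\zeta|^2=2|A_\zeta X_1|^2.
$$
As $\<\zeta,\eta\>=c\neq0$, we conclude that $c>0$. This proves the claim.

The claim says that
\be\label{polar}
\<\a(z,\bar z'),\a(X,Y)\>=\<\a(X,\bar z'),\a(Y,z)\>+\<\a(X,z),\a(Y,\bar z')\>
\ee
when $z'=z\in\mathcal N_y$. Any two elements of $\mathcal N_y$ are values $z(t)$ and $z(t')$ of a single holomorphic map \eqref{word}. Both sides of \eqref{polar} are then holomorphic in $(t,\bar t')$ and agree for $t=t'$, so they agree identically. Hence \eqref{polar} holds for all $z,z'\in U_y$. We apply it to the pair $(z,z)$ with $X=\bar z'$, $Y=z'$, and to the pair $(z,z')$ with $X=\bar z$, $Y=z'$:
\begin{align*}
\<\a(z,\bar z),\a(z',\bar z')\>&=|\a(z,z')|^2+|\a(z,\bar z')|^2,\\
|\a(z,\bar z')|^2&=|\a(z,z')|^2+\<\a(z,\bar z),\a(z',\bar z')\>.
\end{align*}
Adding, we get $\a(U,U)=0$. Since $A_{-f}=I$, the bundle $U$ is isotropic. It is therefore the $(1,0)$-bundle of a parallel orthogonal complex structure with the required property.
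\end{proof}

We now distinguish two cases.
\vspace{1ex}

\noindent\emph{Case I.} Assume that at some point $y$ all planes of $O_y$ have $\nu=0$. Each $V\in O_y$ then lies in
$$
E_\eta=\{X\in T_yM:\a(X,Y)=\<X,Y\>\eta\text{ for all }Y\in T_yM\}
$$
for $\eta=u/k\neq0$. The spaces $E_\eta$ for distinct $\eta$ are orthogonal, so only finitely many $\eta$ occur. As $O_y$ is connected there is just one, and $\mathcal T_y\subset E_\eta$. Because $\mathcal T$ is parallel, the Ricci curvature on $\mathcal T_y$ is $(d-1)|\eta|^2$. On the other hand, $\Theta=\nu=0$ gives $\<\eta,h\>=k|\eta|^2$, and by \eqref{ric} that curvature is $(k-1)|\eta|^2$. Hence $d=k$.

It follows that $\mathcal T_y\in Z$ at every point, so $f_1$ is umbilical and embeds $M_1$ as a round sphere $\Sf^k(r)$. Since $|f_1|$ is constant, its center is orthogonal to the $(k+1)$-plane of the sphere, and we include it in $f_2$. Then $|f_2|^2=1-r^2$. We have $\beta(n,k,H)=(k-1)/r^2$, and $\beta$ is strictly increasing in $H$, so $H$ is constant.

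If $H\leq H_E$, then \eqref{b} gives $1/r^2=1+\lambda^2$, which lies between $n/k$ and $(n-2)/(k-1)$. By \eqref{h} the trace of the second fundamental form of $f_2$ has squared length $l^2/(1-r^2)$. This means that $f_2$ is minimal in the sphere of radius $\sqrt{1-r^2}$, and we have $(ii)$. If $H>H_E$, then $f_2$ is umbilical and $M^n$ is Einstein by Proposition \ref{point}. This is $(iii)$, since $r^2+s^2=1$ would give $H=H_E$.
\vspace{1ex}

\noindent\emph{Case II.} Assume that there is no such point. Then $d>k$, and by Proposition \ref{point} we have $k=2$ and either $H\equiv0$ or $n=4$. By a theorem of Ferus \cite{Fe}, an isometric immersion of a compact simply connected K\"ahler manifold into Euclidean space with $\a(JX,JY)=\a(X,Y)$ is the standard embedding of a Hermitian symmetric space. By Lemma \ref{kahler} this applies to $f_1$, and $d\geq4$. Moreover $\Ric_{M_1}=\beta$, so $H$ is constant.

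If $H=0$, then $\beta=n/2$ and $\Delta f_i=-nf_i$. By Takahashi's theorem each factor is minimal in a sphere of radius $\sqrt{\dim M_i/n}$, and we have $(iv)$. If $H>0$, then $n=d=4$ and $M^4$ is $\CP^2$ or an Einstein product $\Sf^2\times\Sf^2$. This gives $(v)$ or $(iii)$.

The converse is verified in Section \ref{ex}.\qed

\section{Proof of Theorem \ref{thm2}}

Consider case $(ii)$ of Theorem \ref{thm1}. We show that $g$ is totally geodesic. If $m=1$ it has codimension zero. Let $n<3k$, that is, $l<2k$. After rescaling, $g$ is minimal in a unit sphere with
$$
\Ric_N\geq(k-1)(1-r^2)/r^2\geq l-l/k>l-2.
$$
If $l\geq4$, then $g$ is totally geodesic by Ejiri's theorem \cite{E}. If $l=k$, then $\Ric_N\geq l-1$ and the Gauss equation suffices. There remains $(k,l)=(2,3)$. Here the squared norm of the second fundamental form of $g$ is at most $3/2$. This is below the gap $3/(2-1/q)$ of Simons \cite{Si} for every codimension $q$.

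Consider case $(iv)$. If $n<6$, then $n=d=4$, since $N$ cannot be a curve. If $m=1$, note that the Euclidean codimension of the standard embedding of $P$ is the dimension of its isotropy group. This is at least two, with equality only for $\Sf^2\times\Sf^2$, and so again $n=d=4$. Thus the submanifold is $\T^4_2(1/\sqrt2)$ or $\CP^2$.

If $k=[n/2]$, then $n<3k$, and in case $(i)$ the manifold is a simply connected homology sphere. By Smale and Freedman it is homeomorphic to $\Sf^n$.\qed

\section{Proof of Theorem \ref{thm3}}

Until the last step of the proof we assume that $n\geq7$. We set $k=[n/2]$ and
$$
\gamma=\frac{n-2}{n}\;\text{ if $n$ is even},\qquad\gamma=\frac{n-2}{n}-\frac{4}{n(n+1)(n-2)}\;\text{ if $n$ is odd}.
$$
Then
\be\label{gamma}
\gamma\geq0.7,\quad 1+n\gamma\geq n-1.1,\quad a(n,k,H)=\frac{n(n-1)\gamma}{1+n\gamma}(1+H^2).
\ee

\subsection{Estimates for Weyl tensors}

Matrices carry the inner product $\<A,B\>=\tr(AB^t)$, and $B_0$ is the traceless part of $B$. For algebraic curvature tensors on $\R^n$, with sectional curvatures $R_{ijij}$, we use $\<R,X\>=\frac12\sum R_{ijpq}X_{ijpq}$. Set
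$$
(\hat RB)_{ip}=\sum_{j,q}R_{ijpq}B_{jq}\quad\text{and}\quad R[B]=\<\hat RB,B\>.
$$
The self-adjoint operator $\hat R$ restricts to an operator $R_S$ on symmetric matrices, and to the curvature operator $R_\Lambda$ on skew-symmetric ones. We have
\be\label{norms}
\tr R_S^2=\tfrac32|R|^2\quad\text{and}\quad\tr R_\Lambda^2=\tfrac12|R|^2.
\ee
A symmetric matrix $B$ and a skew-symmetric matrix $\Omega$ define the curvature tensors
$$
(B\wedge B)_{ijpq}=B_{ip}B_{jq}-B_{iq}B_{jp},\quad
R^\Omega_{ijpq}=\Omega_{ip}\Omega_{jq}-\Omega_{iq}\Omega_{jp}+2\Omega_{ij}\Omega_{pq}.
$$
They satisfy $\<R,B\wedge B\>=R[B]$ and $\<R,R^\Omega\>=3R[\Omega]$. We define $A\wedge B$ by polarization and denote by $W_B$ the Weyl part of $B\wedge B$.

Under the Ricci flow, in evolving orthonormal frames, $\partial_tR=\Delta R+2Q(R)$ where
$$
Q(R)_{ijpq}=\sum_{r,s}\big(\tfrac12R_{ijrs}R_{pqrs}+R_{irps}R_{jrqs}-R_{irqs}R_{jrps}\big).
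$$
From the definition,
\be\label{tri}
\<Q(R),X\>=\tr(R_S^2X_S)+3\tr(R_\Lambda^2X_\Lambda),
\ee
so the associated trilinear form is symmetric. Write $\Ric=\rho I+E$ with $\tr E=0$, and let $W$ be the Weyl part of $R$. By the identity $\Ric(Q(R))=\hat R(\Ric)$ and Lemma 2.2 in \cite{BW}, the equation $R'=Q(R)$ reads
\be\label{ode}
\begin{aligned}
\rho'&=\rho^2+\tfrac1n|E|^2,\\
E'&=\hat WE+\tfrac{n-2}{n-1}\rho E-\tfrac{2}{n-2}(E^2)_0,\\
W'&=Q(W)+\tfrac{1}{n-2}W_E.
\end{aligned}
\ee
In particular, $Q$ maps Weyl tensors to Weyl tensors.

\begin{lemma}\label{one}
If $B$ is symmetric and traceless with $|B|=1$, then
$$
\frac{n-1}{n}|W_B|^2=\frac{n-2}{n}-\frac{n-1}{n-2}|(B^2)_0|^2\leq\gamma.
$$
Equality holds exactly when $B$ has two eigenvalues, of multiplicities $k$ and $n-k$.
\end{lemma}

\begin{proof}
Let $d=|(B^2)_0|^2$. The tensor $B\wedge B$ has squared norm $1-1/n-d$ and Ricci tensor $-B^2$. Subtracting the squared norms $1/(n(n-1))$ and $2d/(n-2)$ of its scalar and traceless Ricci parts gives the identity. The case of even $n$ follows.

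For odd $n$ we have to show that the minimum of $d$ is $4/(n(n^2-1))$. At a minimum, the eigenvalues of $\sqrt nB$ are roots of a cubic with no quadratic term. If three distinct ones $x_1,x_2,x_3$ occur, their sum is zero. Then with $t=\sum x_i^2$ we get
$$
n^2d\geq\textstyle\sum(x_i^2-1)^2=t^2/2-2t+3\geq1>4n/(n^2-1).
$$
If there are two, of multiplicities $j$ and $n-j$, then $d=(n-2j)^2/(nj(n-j))$. This is least for $\{j,n-j\}=\{k,n-k\}$, where it has the stated value.
\end{proof}

\begin{lemma}\label{cubic}
Let $X$ be a Weyl tensor.
\vspace{1ex}

\noindent $(i)$ If $B$ is a unit eigenvector of $X_S$ with eigenvalue $\sigma$, then $Q(X)[B]\leq\frac12(\sigma^2+|X|^2)$.
\vspace{1ex}

\noindent $(ii)$ If $\Omega$ is a unit eigenvector of $X_\Lambda$, then $Q(X)[\Omega]\leq\frac12|X|^2$.
\vspace{1ex}

\noindent $(iii)$ $\<Q(X),X\>\leq\sqrt{1.67}\,|X|^3$.
\end{lemma}

\begin{proof}
$(i)$ Let $B=\operatorname{diag}(b_1,\dots,b_n)$. For each quadruple $(i,j,p,q)$ put
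$$
x_1=X_{ijpq},\quad x_2=X_{ipqj},\quad x_3=X_{iqjp},\quad\Sigma=x_1^2+x_2^2+x_3^2,
$$
$$
u_1=b_ib_j+b_pb_q,\quad u_2=b_ib_p+b_jb_q,\quad u_3=b_ib_q+b_jb_p.
$$
Then $x_1+x_2+x_3=0$ and $Q(X)[B]=|\hat XB|^2+\sum b_ib_j(\frac12x_1^2+x_2x_3)$. Averaging over the permutations of the four indices gives
$$
Q(X)[B]=\sigma^2+\frac1{12}\sum_{i,j,p,q}\Phi,\qquad|X|^2=\frac16\sum_{i,j,p,q}\Sigma,
$$
where $\Phi=\sum_{s=1}^3u_s(3x_s^2-\Sigma)$.

The vector $(3x_s^2-\Sigma)_s$ has sum zero and squared length $\frac32\Sigma^2$. By Cauchy--Schwarz, $\Phi\leq(\max u_s-\min u_s)\Sigma$. If the four indices are distinct, then $|u_1-u_2|=|b_i-b_q||b_j-b_p|\leq1$, and likewise for the other differences. Thus $\Phi\leq\Sigma$. If two indices agree, say $i=j$, then $x_1=0$ and
$$
\Phi=-(b_i-b_p)(b_i-b_q)\Sigma\leq\tfrac14(b_p-b_q)^2\Sigma.
$$
So again $\Phi\leq\Sigma$, and even $\Phi\leq0$ if $p=q$. The quadruples formed by two equal pairs contribute $\sum_{i,j}X_{ijij}^2\geq(\sum_{i,j}b_ib_jX_{ijij})^2=\sigma^2$ to $|X|^2$. Hence $Q(X)[B]\leq\sigma^2+\frac12(|X|^2-\sigma^2)$.
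\vspace{1ex}

\noindent $(ii)$ Let $\kappa$ be the eigenvalue and let $\mathrm{ad}=[\Omega,\cdot\,]$ act on skew-symmetric matrices. The definition of $Q$ gives
$$
Q(X)[\Omega]=\kappa^2+\<X_\Lambda\circ\mathrm{ad},\mathrm{ad}\circ X_\Lambda\>,
$$
with the Hilbert--Schmidt product. If $\pm i\omega_s$ are the nonzero eigenvalues of $\Omega$, then $2\sum\omega_s^2=1$. The nonzero eigenvalues of $\mathrm{ad}$ are among the $\pm i\omega_s$ and the $i(\pm\omega_r\pm\omega_s)$ with $r\neq s$, so its operator norm is at most one. Since $\mathrm{ad}$ is skew-adjoint and annihilates $\Omega$, we may replace $X_\Lambda$ by $X_\Lambda-\kappa\,\Omega\otimes\Omega$ in the last term. That term is therefore at most $\frac12|X|^2-\kappa^2$.
\vspace{1ex}

\noindent $(iii)$ Let $\theta$ be the maximum of $\<Q(X),X\>$ over unit Weyl tensors. We may assume $\theta>1$. At a maximum point $Q(X)=\theta X$. Let $\sigma$ and $\kappa$ be the largest eigenvalues of $X_S$ and $X_\Lambda$. Then $\sigma\leq1$, because $|B\wedge B|\leq|B|^2$. Parts $(i)$ and $(ii)$ give $2\theta\sigma\leq1+\sigma^2$ and $2\theta\kappa\leq1$. By \eqref{norms} and \eqref{tri},
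$$
\theta\leq\frac32(\sigma+\kappa)\leq\frac32\big(\theta-\sqrt{\theta^2-1}\big)+\frac{3}{4\theta}.
$$
Hence $32\theta^4-48\theta^2-9\leq0$, which implies $\theta^2<1.67$.
\end{proof}

We now introduce the compact convex set of Weyl tensors
$$
\mathcal D=\{X:X_S\leq\mathrm{Id}\text{ and }|X|^2\leq3.41\},
$$
which has $0$ in its interior, and its support function
$$
\|W\|=\max_{X\in\mathcal D}\<W,X\>.
$$
This function is convex, positively homogeneous and $O(n)$-invariant. Set $\mu=n\gamma/(n-1)\geq49/60$. By Lemma \ref{one}, $X/\sqrt\mu\in\mathcal D$ for every unit Weyl tensor $X$. Thus
\be\label{compare}
\|W_B\|\leq|B|^2,\qquad|W|\leq\sqrt\mu\,\|W\|,\qquad W[B]\leq\mu\|W\||B|^2
\ee
for all symmetric $B$.

\begin{lemma}\label{multi}
Let $X\in\mathcal D$ and let $B_1,\dots,B_r$ be orthonormal symmetric matrices with $\hat XB_i=B_i$. If $W=\sum c_iW_{B_i}$ with all $c_i>0$, then
$$
\<Q(W),X\>\leq\gamma\big(\textstyle\sum c_i\big)^2.
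$$
For $r\geq1$, equality implies that $r=1$ and that $B_1$ gives equality in Lemma \ref{one}.
\end{lemma}

\begin{proof}
The $B_i$ are traceless since $\hat XI=0$, and $r\leq5\leq n-2$ by \eqref{norms}. For symmetric $A$ and $B$ write $AB=S+\Omega$, with $S$ symmetric and $\Omega$ skew-symmetric. Substituting in the definition of $Q$, its polarization satisfies
$$
Q(A\wedge A,B\wedge B)=\<A,B\>A\wedge B-A\wedge BAB-B\wedge ABA+S\wedge S+R^\Omega.
$$
Let $S_{ij}$ and $\Omega_{ij}$ correspond to $B_iB_j$. Put $F_i=(B_i^2)_0$ and $F=\sum c_iF_i$. The tensor $\sum c_iB_i\wedge B_i$ has Weyl part $W$ and traceless Ricci tensor $-F$. The last equation in \eqref{ode} therefore gives
$$
\<Q(W),X\>=\sum_{i,j}c_ic_j\big(\delta_{ij}-2|S_{ij}|^2+2|\Omega_{ij}|^2+X[S_{ij}]+3X[\Omega_{ij}]\big)-\frac{X[F]}{n-2}.
$$
The quadratic form $|B|^2-X[B]$ is nonnegative on symmetric matrices and $r\leq n-2$. By Cauchy--Schwarz,
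$$
\sum_ic_i^2X[F_i]-\frac{X[F]}{n-2}\leq\sum_ic_i^2|F_i|^2-\frac{|F|^2}{n-2}.
$$
Using also $X[S_{ii}]=X[F_i]$ and $\<F_i,F_j\>=|S_{ij}|^2+|\Omega_{ij}|^2-1/n$, we obtain $\<Q(W),X\>\leq\sum c_ic_jq_{ij}$, where
$$
q_{ii}=\frac{n-2}{n}-\frac{n-1}{n-2}|F_i|^2,\qquad
q_{ij}=2|\Omega_{ij}|^2+3X[\Omega_{ij}]+\frac{1/n-|\Omega_{ij}|^2}{n-2}\;\;(i\neq j).
$$
By Lemma \ref{one} it remains to prove that $q_{ij}<0.7$ for $i\neq j$.

Write $A=B_i$, $B=B_j$, $x=|\Omega|^2$ and $y=|A^2-B^2|^2+4|S|^2$. We have
$$
|R^\Omega|^2=3x^2+3\tr\Omega^4\leq\tfrac92x^2,\qquad|A\wedge A+B\wedge B|^2=2-y
$$
and
$$
\<R^\Omega,A\wedge A\>=3\<A\Omega A,\Omega\>=\tfrac34\big(|A\Omega+\Omega A|^2-|[A,\Omega]|^2\big).
$$
Now $|[A,\Omega]|\geq\<[A,\Omega],B\>=2x$, while
$$
A\Omega+\Omega A=[A,S]=\tfrac12[A^2-B^2,B].
$$
The inequality $|[C,C']|^2\leq2|C|^2|C'|^2$ for symmetric matrices bounds $|A\Omega+\Omega A|^2$ by both $2|S|^2$ and $\frac12|A^2-B^2|^2$, and hence by their mean $y/4$. Thus $\<R^\Omega,A\wedge A\>\leq\frac{3}{16}y-3x^2$, and the same holds for $B$. For $Y=R^\Omega+\frac34(A\wedge A+B\wedge B)$ the terms in $y$ cancel, and we get $|Y|^2\leq\frac98(1-4x^2)$. Since $\frac98|X|^2<3.84$,
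$$
3X[\Omega]+\tfrac32=\<X,Y\>\leq c\sqrt{1-4x^2}\quad\text{with}\quad c^2<3.84.
$$
If $x\geq1/n$, Cauchy--Schwarz gives $q_{ij}<\sqrt{1+3.84}-1.5=0.7$. If $x<1/n$, the last term of $q_{ij}$ is at most $1/35-x/5$. Then $q_{ij}<\sqrt{0.81+3.84}+1/35-1.5<0.7$.
\end{proof}

\begin{proposition}\label{weyl}
If $X\in\mathcal D$ and $\<W,X\>=\|W\|$, then $\<Q(W),X\>\leq\gamma\|W\|^2$.
\end{proposition}

\begin{proof}
The tensor $W$ lies in the normal cone of $\mathcal D$ at $X$. Both constraints are strict at $0$, so Lagrange multipliers give $W=W_1+tX$. Here $t\geq0$, with $t=0$ unless $|X|^2=3.41$, and $W_1$ is a sum of tensors $W_B$ with $\hat XB=B$. Diagonalizing $\sum B\otimes B$, we can write $W_1=\sum c_iW_{B_i}$ as in Lemma \ref{multi}. With $c=\sum c_i$ we have $\|W\|=c+3.41t$. By the symmetry of the trilinear form,
$$
\<Q(W),X\>=\<Q(W_1),X\>+2t\sum c_iQ(X)[B_i]+t^2\<Q(X),X\>.
$$
The first term is at most $\gamma c^2$. By Lemma \ref{cubic}, $Q(X)[B_i]\leq2.205\leq3.41\gamma$. By the same lemma $\<Q(X),X\>\leq3.41^2\gamma$, because $1.67<0.49\cdot3.41$. The sum is at most $\gamma(c+3.41t)^2$.
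\end{proof}

\subsection{An invariant cone}

We also need a gauge for the traceless Ricci tensor. In the space of traceless symmetric matrices consider
$$
K_0=\{E:|E|^2\leq0.58,\;E\geq-0.48I\}\quad\text{and}\quad S_v=\frac{nvv^t-I}{1+n\gamma},\;\;|v|=1.
$$
Let $K$ be the convex hull of $K_0$ and all the $S_v$, and let $\phi$ be its Minkowski functional. By \eqref{gamma}, $|S_v|\leq1.1$ and $S_v\geq-0.17I$. Hence
\be\label{phi}
|E|\leq1.1\phi(E)\quad\text{and}\quad E\geq-0.48\phi(E)I.
\ee

\begin{lemma}\label{ricci}
Let $E\in\partial K$, and let $G$ be a traceless symmetric matrix with $\<G,E\>=1$ and $\<G,\cdot\,\>\leq1$ on $K$. Then
$$
\<\hat WE,G\>\leq\mu\|W\|\quad\text{and}\quad-\<E^2,G\>\leq0.48\,\frac{n-2}{n-1}
$$
for every Weyl tensor $W$.
\end{lemma}

\begin{proof}
Let $W\neq0$ and $L=W_S/(\mu\|W\|)$. By \eqref{compare}, $L\leq\mathrm{Id}$. For $\Pi=vv^t$ we have $\<L\Pi,\Pi\>=0$ and $|\hat W\Pi|^2\leq\frac12|W|^2$. So $|L\Pi|^2\leq1/(2\mu)\leq30/49$. It follows that $LS_v\perp S_v$ and $|LS_v|\leq\frac{70}{59}\sqrt{30/49}<0.93$.

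The matrix $E$ is a convex combination of points of $K_0$ and matrices $S_v$, on all of which $\<G,\cdot\,\>=1$. It suffices to prove $\<LE,G\>\leq1$ for each of them.

Let $E=S_v$. The matrix $0.6S_v+0.4LS_v$ has squared norm at most $0.574$ and eigenvalues at least $-0.474$. Hence it lies in $K_0$, and pairing with $G$ gives the claim.

Let $E\in K_0$. We check that $LE-E$ lies in the tangent cone of $K_0$ at $E$, which gives the claim. Indeed, $\<LE-E,E\>\leq0$. Moreover, if $Ev=-0.48v$, then $|E+0.48\Pi|^2\leq0.58-0.48^2<0.6^2$, and so
$$
\<LE-E,\Pi\>=\<E+0.48\Pi,L\Pi\>+0.48\geq-0.6\cdot0.8+0.48=0.
$$

For the second inequality, note that $E$ maximizes $\<G,\cdot\,\>$ on its $O(n)$-orbit. Thus $E$ and $G$ are diagonal in a common basis, both with nondecreasing entries. Then $G$ is a nonnegative combination of the traceless parts $G_j$ of the projections onto the last $n-j$ basis vectors, $1\leq j<n$. Let $-e$ be the least entry of $E$ and let $t$ be the mean of its last $n-j$ entries, so that $t\geq e/(n-1)$. The convex function $g(x)=(x+e)(x-t)$ is nonpositive on the first $j$ entries, and its sum over the others is nonnegative. Hence $\<g(E),G_j\>\geq0$, that is,
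$$
-\<E^2,G_j\>\leq(e-t)\<E,G_j\>\leq\frac{n-2}{n-1}\,e\,\<E,G_j\>,
$$
where we used $\<E,G_j\>\geq0$. We conclude by summing, since $e\leq0.48$.
\end{proof}

For a curvature tensor $R$ put $w=\gamma\|W\|$, $\delta=\rho-w$ and $\phi=\phi(E)$. The functions $w$ and $\phi$ are convex and $\delta$ is concave.

\begin{proposition}\label{flow}
Let $M^n$, $n\geq7$, be a compact Riemannian manifold such that $\phi\leq\delta$ at every point and $\delta$ is not identically zero. Then $M^n$ is diffeomorphic to a spherical space form.
\end{proposition}

\begin{proof}
Primes denote one-sided derivatives in the direction $Q(R)$. The derivative of a support function is the largest of the derivatives of the linear functions that realize it. Hence \eqref{ode}, \eqref{compare}, Proposition \ref{weyl} and $\gamma\leq(n-2)/n$ give
\be\label{w}
w'\leq w^2+\tfrac1n|E|^2\quad\text{and}\quad\delta'\geq(\rho+w)\delta.
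\ee
Similarly, Lemma \ref{ricci} gives
\be\label{p}
\phi'\leq\Big(\frac{nw+(n-2)\rho+0.96\phi}{n-1}\Big)\phi=\Big(\rho+w-\frac{\delta-0.96\phi}{n-1}\Big)\phi.
\ee

Each set below is defined by convex inequalities that are strict at $I\wedge I$. Such a set is invariant under $R'=Q(R)$ if at each of its nonzero points the active inequalities have derivatives of the right sign. By \eqref{w} and \eqref{p}, the cone $\mathcal C=\{\phi\leq\delta\}$ is invariant and $\delta$ is nondecreasing in it.

Run the Ricci flow, and let $u$ solve the heat equation of the evolving metric, with $0\leq u\leq\delta$ and $u\not\equiv0$ at time zero. We apply Hamilton's maximum principle \cite{Ha} to the convex set $\{(R,u):R\in\mathcal C,\;u\leq\delta\}$. It shows that at positive times the curvature lies in $\mathcal C$ and $\delta\geq u>0$.

Fix such a time. Choose $0<\eta\leq1/2$, put $\varepsilon=\eta/(50n)$, and choose $C_1$ and then $C_2\geq C_1^2/\eta$ so that the curvature lies everywhere in the closed convex set
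$$
\mathcal F=\{\phi\leq\delta,\;\;\eta\rho\leq\delta,\;\;\phi\leq C_1\delta^{1-\varepsilon},\;\;w\leq C_2\rho^{1-2\varepsilon}\}.
$$
We check that $\mathcal F$ is invariant. The first inequality has been dealt with. If the second is active, then by \eqref{phi}
$$
\delta'/\delta\geq(2-\eta)\rho\geq(1+1.21/n)\rho\geq\rho'/\rho.
$$
If the third is active, then by \eqref{p}
$$
\phi'/\phi\leq\rho+w-\frac{\eta\rho}{25n}\leq(1-\varepsilon)(\rho+w)\leq(1-\varepsilon)\delta'/\delta.
$$
If the fourth is active, then $|E|^2\leq1.21C_1^2\rho^{2-2\varepsilon}\leq1.21\eta\rho w$, and so
$$
w'/w\leq(1-\eta)\rho+1.21\eta\rho/n\leq(1-2\varepsilon)\rho'/\rho.
$$

On $\mathcal F$ we have $|R|=O(\rho)$, and $|E|+|W|=o(\rho)$ as $\rho\to\infty$. Thus $\mathcal F$ is a pinching set: it is closed, convex, $O(n)$-invariant and invariant under $R'=Q(R)$, and for each $c<1$ its elements that are not $c$-pinched form a bounded set. By Hamilton's convergence theorem (\cite{Ha} and \cite[Chapter 5]{Br}), a metric of positive scalar curvature whose curvature lies in a pinching set flows, after rescaling, to one of constant positive curvature.
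\end{proof}

\subsection{End of the proof}

Let now $n\geq4$. The least Ricci curvature of a torus $\T^n_k(r)$ in Theorem \ref{thm2} is $b\leq a$, with equality only if it is Einstein. So by that theorem we may assume that $M^n$ is homeomorphic to $\Sf^n$. For $n=5,6$ there are no exotic spheres \cite{KM}.

Let $n=4$. Take a Hermitian orthonormal basis $z_1,z_2$ of a complex plane in $T_xM\otimes\C$, and put $u=\a(z_1,\bar z_1)+\a(z_2,\bar z_2)$. By the Gauss equation and \eqref{ric}, twice the complex sectional curvature of the plane is
$$
|u|^2-\sum_{i,j}|\a(z_i,\bar z_j)|^2\geq|u|^2-\<u,h\>+\sum_i\Ric(z_i,\bar z_i)\geq-\frac{|h|^2}{4}+4(1+H^2)=0.
$$
Brendle and Schoen \cite{BS} proved that a compact simply connected irreducible manifold with nonnegative complex sectional curvature is diffeomorphic to a sphere, K\"ahler or symmetric. For a homotopy sphere this gives $(i)$.

Let $n\geq7$ and let $B_s$ be the traceless parts of the shape operators $A_{\xi_s}$. The Gauss equation gives
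$$
W=\sum_sW_{B_s}\quad\text{and}\quad\sum_s|B_s|^2=n(n-1)(1+H^2)-n\rho.
$$
By \eqref{gamma} and \eqref{compare},
\be\label{start}
\delta\geq\rho-\gamma\sum_s|B_s|^2=(1+n\gamma)(\rho-a).
\ee
On the other hand, $E$ is the traceless part of the nonnegative matrix $\Ric-aI$, whose trace is $n(\rho-a)$. Hence $E$ is $(1+n\gamma)(\rho-a)$ times a convex combination of matrices $S_v$. Therefore $\phi\leq\delta$, and Proposition \ref{flow} gives $(i)$ unless $\delta\equiv0$.

Suppose that $\delta\equiv0$. By \eqref{start} the manifold is Einstein with $\rho=a$, and $\|W\|=\sum|B_s|^2=\rho/\gamma$ is constant. At a point $x$ take $X\in\mathcal D$ with $\<W,X\>=\|W\|$. Then $\hat XB_s=B_s$ for all $s$. Extend $X$ by parallel transport along the geodesics issuing from $x$. The function $\<W,X\>$ has a maximum at $x$, so $\<\Delta W,X\>\leq0$ there. An Einstein metric satisfies $\Delta W+2Q(W)=2\rho W$, and thus
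$$
\<Q(W),X\>\geq\rho\|W\|=\gamma\|W\|^2.
$$
Choose the normal basis so that the $B_s$ are mutually orthogonal. By Lemma \ref{multi} just one of them is nonzero. It has two eigenvalues, of multiplicities $k$ and $n-k$, and squared norm $\rho/\gamma$.

These data determine the curvature tensor up to $O(n)$. They are shared by the Einstein torus $\T^n_k(\sqrt{(k-1)/(n-2)})$, for which $\Ric=a$. So at each point $M^n$ has the curvature tensor of an Einstein product $\Sf^k\times\Sf^{n-k}$. A compact Einstein manifold with nonnegative curvature operator is locally symmetric by Tachibana's theorem \cite{T}. Being simply connected, $M^n$ is isometric to that product. This is impossible for a homotopy sphere.\qed

\begin{remark}\label{rem}
Apart from Theorem \ref{thm2}, the ambient space entered this section only through the Gauss equation. Theorem \ref{thm3} therefore holds in Euclidean space, with $H^2$ in place of $1+H^2$ and no restriction on the radii, if one uses the topological results of \cite{DV2,GTZ} instead. In hyperbolic space, for $n\geq7$ and with $H^2-1>0$ in place of $1+H^2$, the argument shows that $M^n$ is diffeomorphic to a spherical space form or is locally isometric to an Einstein product $\Sf^k\times\Sf^{n-k}$.
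\end{remark}

\section{Examples}\label{ex}

We verify the converse in Theorem \ref{thm1}. That $H_k(M^n;\Z)\neq0$ is clear in all cases.

In case $(ii)$ put $\lambda=\sqrt{1-r^2}/r$. Since $g$ is minimal, \eqref{h} holds, and so $nH=k\lambda-l/\lambda$, which is nonnegative because $r^2\leq k/n$. By \eqref{b} the least Ricci curvature $(k-1)/r^2$ equals $b$. As $r$ ranges over the given interval, $H$ takes every value in $[0,H_E]$.

In case $(iii)$ we have $n^2(1+H^2)=k^2/r^2+l^2/s^2$, and therefore $\Ric_M=a$. Here $H$ takes every value in $(H_E,\infty)$.

The coordinates of the standard embedding of an Einstein Hermitian symmetric space $P$ are eigenfunctions of the Laplacian with eigenvalue $2\Ric_P$. Hence in case $(iv)$ the immersion is minimal and the least Ricci curvature is $n/2=\beta(n,2,0)$. In case $(v)$ we get $\Ric_M=2/r^2=2(1+H^2)=\beta(4,2,H)$.
\vspace{1ex}

The factor $N$ in Theorem \ref{thm1} cannot be dispensed with. Take $r^2=k/n$ in $(ii)$. Then $N^l$ may be, after rescaling, any compact minimal submanifold of a unit sphere with $\Ric_N\geq l(k-1)/k$. Many of these are listed in \cite{DV1}, among them isoparametric hypersurfaces, their focal submanifolds and projective spaces. In particular, the minimal product $\Sf^k\times\Sf^k\times\Sf^k\subset\Sf^{3k+2}$ shows that the condition $n<3k$ in Theorem \ref{thm2} is sharp.

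\end{document}
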